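\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\oa}{oa}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large operator algebras in $c_0$]{Large operator algebras in $c_0$: the sharp growth condition, the possible quotients, and a compact example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Read constructed a singly generated semisimple operator algebra with a contractive approximate identity, whose generator has a null sequence and zero as its spectrum, and in which the minimal idempotents do not span a dense subspace. We show that such an algebra, with prescribed eigenvalues $\lambda_n$ and with idempotents of norm at most $M_n$, exists if and only if $\sum_n (M_n-1)|\lambda_n|^k=\infty$ for every $k$. We determine which radical algebras occur as the quotient by the closed span of the idempotents. Whenever an example exists, there is one generated by a compact operator. This answers a question of Blecher and Read.
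\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator algebra} is a norm closed algebra of operators on a Hilbert space. We write $\oa(T)$ for the one generated by $T$, with no identity adjoined, and \emph{cai} for contractive approximate identity. A commutative Banach algebra is \emph{compact}, or \emph{weakly compact}, if multiplication by each of its elements is so.

Fix a null sequence $\lambda=(\lambda_n)$ of distinct nonzero complex numbers, and suppose that $\Sp(T)=\{\lambda_n\}\cup\{0\}$. This set has connected complement. Hence the spectral idempotent $e_n$ at $\lambda_n$ belongs to $A=\oa(T)$, by Runge's theorem, and the characters of $A$ are the $\chi_n$ with $\chi_n(T)=\lambda_n$. If $A$ is semisimple, the Gelfand transform makes it a natural Banach sequence algebra: a subalgebra of $c_0$ containing the unit vectors $e_n$, whose only characters are the coordinates. Put
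\[
J=\overline{\lin}\{e_n:n\in\bN\}.
\]
This ideal is the closure of the socle, denoted $\overline{A_{00}}$ in \cite{BR}. The quotient $A/J$ is radical, and is an operator algebra \cite[2.3.4]{BLM}. One calls $A$ \emph{Tauberian} if $A=J$. See \cite{DU} for the Banach algebra background.

Blecher and Read \cite[Theorem 1.1]{BR} showed that $A$ can fail to be Tauberian even when $A$ and $J$ both have a cai. In their example $\lambda_n=2^{-n}$, the norms $\|e_n\|$ are unbounded, and $A$ is not weakly compact. (A noncommutative relative appears in \cite{BRW}.) They also proved that a weakly compact $A$ is Tauberian if $J$ has a bounded approximate identity. In the remark after their Theorem 1.4 they asked whether it suffices for $A$ to have one, or a cai. We have found no answer to this, and no strengthening of their theorem, in the later literature.

Operator theorists have met related phenomena without approximate identities. Hamburger \cite{Ham} found a compact operator with complete eigenvectors which has a nonzero quasinilpotent part. Nikolski \cite{Nik} showed that every compact quasinilpotent operator is such a part. Dovbysh, Nikolski and Sudakov \cite{DNS} showed that a complete minimal system can fail to be hereditarily complete under any condition of closeness to an orthogonal basis weaker than quadratic closeness. These results are surveyed in \cite{BBBY}.

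We determine exactly when the Blecher--Read phenomenon occurs. Fix a second sequence $M=(M_n)$ with $M_n\ge1$. Call $T$ a \emph{$(\lambda,M)$-operator} if $\Sp(T)=\{\lambda_n\}\cup\{0\}$, the algebra $A=\oa(T)$ is semisimple, and $\|e_n\|\le M_n$ for all $n$. Throughout,
\[
d_n=M_n-1,\qquad \sigma_k=\sum_{n=1}^\infty d_n|\lambda_n|^k\quad(k\ge0).
\]
If $\sigma_k=\infty$ then $\sigma_l=\infty$ for all $l\le k$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\sigma_k=\infty$ for every $k$.
\item[(ii)] There is a $(\lambda,M)$-operator for which $A$ has an approximate identity and $A\ne J$.
\item[(iii)] There is a $(\lambda,M)$-operator for which $A$ and $J$ each have a cai, $A\neq J$, and $A$ is not weakly compact.
\item[(iv)] There is a compact $(\lambda,M)$-operator with complete eigenvectors, for which $A$ is compact and has a cai, and $A\ne J$.
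\end{enumerate}
\end{theorem}

Thus every null sequence $\lambda$ occurs. For $\lambda_n=2^{-n}$ the exact requirement is $\limsup M_n^{1/n}=\infty$, while for other spectra one can have $\|e_n\|\le1+\eps/n$. Part (iv) answers the question above in the negative. Theorem \ref{main} follows from two results which prescribe the quotient $A/J$.

\begin{theorem}\label{quot}
For a quasinilpotent operator $Q$ on a Hilbert space, the following are equivalent.
\begin{enumerate}
\item[(a)] $Q^k=0$ for every $k\ge1$ such that $\sigma_k<\infty$.
\item[(b)] There are a $(\lambda,M)$-operator $T$ and a completely isometric isomorphism $A/J\to\oa(Q)$ taking $T+J$ to $Q$.
\end{enumerate}
When these hold, $T$ can be chosen so that $J$ has a cai of orthogonal projections converging strongly to the identity, and so that $A$ has a cai if $\oa(Q)$ has one.
\end{theorem}

\begin{theorem}\label{cpt}
Suppose that $\sigma_k=\infty$ for all $k$, and let $\eps>0$. Let $Q$ be a quasinilpotent operator with dense range on a separable Hilbert space $H\ne0$, such that $\oa(Q)$ is compact and has a cai. Then there is a $(\lambda,M)$-operator
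\[
T=\begin{pmatrix}Q&B\\0&D\end{pmatrix}\quad\text{on }H\oplus L,
\]
with $B$ and $D$ compact, whose eigenvectors are complete, and for which $A$ is compact and has a cai. Restriction to $H$ induces a contractive isomorphism of $A/J$ onto $\oa(Q)$ whose inverse has norm at most $1+\eps$.
\end{theorem}

Compactness and the existence of a cai pass to quotients, and a separable operator algebra with a cai can be represented nondegenerately on a separable Hilbert space. So Theorem \ref{cpt} identifies, up to almost isometric isomorphism, all the quotients arising from compact algebras $A$ with a cai.

Section \ref{general} describes a block diagonal construction. In Sections \ref{squot} and \ref{scpt} we prove Theorems \ref{quot} and \ref{cpt}, assuming one lemma about matrices. Section \ref{sadd} deduces Theorem \ref{main}, and also treats algebras that are not singly generated. The matrix lemma is proved in Section \ref{sjordan}.

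We close the introduction with the positive results, which give the necessity of our conditions.

\begin{lemma}\label{est}
Let $E_1,\dots,E_m$ be nonzero idempotent operators on a Hilbert space with $E_iE_l=0$ for $i\ne l$. Then, for all scalars $c_i$,
\[
\Big\|\sum_i c_iE_i\Big\|\le 2\max_i|c_i|+2\sum_i|c_i|(\|E_i\|-1).
\]
\end{lemma}

\begin{proof}
Let $\iota_i$ be the inclusion map of the range of $E_i$. Put $W_i=E_i^*\iota_i$ and $G_i=W_i^*W_i$. Then $\iota_iW_i^*=E_i$ and $W_i^*\iota_i=1$, so $1\le G_i\le\|E_i\|^2$. Set $X_i=\iota_iG_i^{1/4}$ and $Y_i=W_iG_i^{-1/4}$. We have
\[
X_iY_i^*=E_i,\quad Y_i^*X_i=1,\quad Y_i^*X_l=0\ \ (i\ne l),\quad X_i^*X_i=Y_i^*Y_i=G_i^{1/2}.
\]
In particular $\|X_i-Y_i\|^2=2\|G_i^{1/2}-1\|\le2(\|E_i\|-1)$.

Let $X$ and $Y$ be the rows with entries $|c_i|^{1/2}X_i$ and $|c_i|^{1/2}Y_i$. Then
\[
X^*X+Y^*Y=2\diag(|c_i|)+(X-Y)^*(X-Y),
\]
and $\|X-Y\|^2\le\sum_i|c_i|\,\|X_i-Y_i\|^2$. So $\|X\|^2$ and $\|Y\|^2$ are both at most the asserted bound. Finally, $\sum_i c_iE_i=XUY^*$ for a diagonal unitary $U$.
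\end{proof}

\begin{proposition}\label{pos}
Let $T$ be a $(\lambda,M)$-operator, and suppose that $\sigma_k<\infty$ for some $k\ge1$. Then $T^k=\sum_n\lambda_n^ke_n$, with convergence in norm. If in addition $A$ has an approximate identity, bounded or not, then $A=J$.
\end{proposition}

\begin{proof}
The series converges by Lemma \ref{est}. Its sum agrees with $T^k$ at every character, so the two are equal by semisimplicity. Thus $A/J$ is nilpotent, and a nilpotent Banach algebra with an approximate identity is zero.
\end{proof}

\section{The general construction}\label{general}

Let $\cP$ be the algebra of polynomials without constant term in finitely or countably many commuting variables $z_l$. Let $Q=(Q_l)$ be a corresponding family of commuting quasinilpotent operators, and let $R$ be the radical operator algebra that they generate. As in \cite[Sections 5 and 6]{BR}, we work with a direct sum of finite dimensional representations.

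\begin{lemma}\label{assemble}
Let $\bN$ be partitioned into consecutive finite intervals $I_j$. For each $j$, let $e_n$ $(n\in I_j)$ be mutually annihilating rank one idempotents on a Hilbert space $L_j$ of dimension $|I_j|$. Let $\pi_j:\cP\to\lin\{e_n:n\in I_j\}$ be homomorphisms such that
\begin{equation}\label{limit}
\|\pi_j(p)\|\longrightarrow\|p(Q)\|\quad\text{for every square matrix $p$ over }\cP.
\end{equation}
Put $\pi=\bigoplus_j\pi_j$, and let $A$ be the closure of $\pi(\cP)+\lin\{e_n\}$. Then:
\begin{enumerate}
\item $A$ is a natural Banach sequence algebra with unit vectors $e_n$;
\item $J$ has a cai of orthogonal projections converging strongly to $1$;
\item $\pi(p)+J\mapsto p(Q)$ extends to a completely isometric isomorphism of $A/J$ onto $R$;
\item $A$ has a cai if $R$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
The orthogonal projection $P_m$ onto $L_1\oplus\dots\oplus L_m$ is a finite sum of the $e_n$, and this gives (2). Consequently the quotient norm of a matrix $a$ over $A$ is $\lim_m\|a(1-P_m)\|$. For $a=\pi(p)$ this equals $\|p(Q)\|$ by \eqref{limit}, which proves (3).

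Every block of an element $a\in A$ is a linear combination of the $e_n$. So $ae_n=\chi_n(a)e_n$ for characters $\chi_n$ which separate the points of $A$. Any other character would vanish on $J$, and so would induce a character of $R$. As $R$ has none, (1) follows.

For (4), choose $p_i\in\cP$ with $\|p_i(Q)\|<1$ and $p_i(Q)Q_l\to Q_l$ for each $l$. By \eqref{limit} there is $m_i\ge i$ such that, for $j>m_i$ and $l\le i$,
\[
\|\pi_j(p_i)\|\le1,\qquad \|\pi_j(p_iz_l-z_l)\|\le\|p_i(Q)Q_l-Q_l\|+1/i.
\]
The elements $P_{m_i}+(1-P_{m_i})\pi(p_i)$ form a cai for $A$.
\end{proof}

\section{Prescribing the quotient}\label{squot}

We write $uv^*$ for the operator $x\mapsto\langle x,v\rangle u$. The following lemma is assumed until Section \ref{sjordan}.

\begin{lemma}\label{key}
Suppose that $k\ge0$ and $\sigma_k=\infty$. Let $N$ be an operator on a finite dimensional Hilbert space $H_0\ne0$, with $N^{k+1}=0$. Given $\eps>0$ and $n_0\ge0$, there are a finite set $F$ of integers greater than $n_0$, a finite dimensional Hilbert space $K$, and biorthogonal bases $(u_n)_{n\in F}$ and $(v_n)_{n\in F}$ of $H_0\oplus K$, with the following properties. The operator $D=\sum_{n\in F}\lambda_nu_nv_n^*$ satisfies
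\[
\|D-N\oplus0\|<\eps,
\]
and, for $x=u_n$ and for $x=v_n$,
\begin{equation}\label{vectors}
\|P_{H_0}x\|^2\le\eps d_n,\qquad \|P_Kx\|^2\le1+\eps d_n.
\end{equation}
\end{lemma}

In particular $\|u_nv_n^*\|\le1+2\eps d_n$. To pass from nilpotent matrices to quasinilpotent operators we use the theorem of Apostol and Voiculescu \cite{AV}: \emph{every quasinilpotent operator on a separable Hilbert space is a norm limit of nilpotent operators.}

\begin{corollary}\label{approx}
Let $Q\ne0$ be a quasinilpotent operator on a separable Hilbert space, satisfying condition {\rm(a)} of Theorem \ref{quot}. Let $E$ be a nonzero finite dimensional subspace, $\eps>0$ and $n_0\ge0$. Then there are an operator $Q'$ with $\|Q'-Q\|<\eps$, and a finite dimensional $Q'$-invariant subspace $H_0\supset E$, such that the conclusion of Lemma \ref{key} holds for $N=Q'|_{H_0}$.
\end{corollary}

\begin{proof}
If $Q^k\ne0=Q^{k+1}$ for some $k\ge1$, then $\sigma_k=\infty$, and we take $Q'=Q$. Otherwise every $\sigma_k$ is infinite, and we take $Q'$ to be a nilpotent operator within $\eps$ of $Q$. In both cases let $H_0=E+Q'E+Q'^2E+\cdots$.
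\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
That (b) implies (a) is immediate from Proposition \ref{pos}. Assume (a). If $Q=0$, take $T=\diag(\lambda_n)$. Otherwise we may suppose that $Q$ acts on a separable space $H$. Choose nonzero finite dimensional subspaces $E_j$ increasing to a dense subspace of $H$.

Put $n_0=0$. Having found $n_{j-1}$, apply Corollary \ref{approx} to $E_j$, $2^{-j}$ and $n_{j-1}$, obtaining $Q_j'$, $H_j$, $N_j$, $F_j$ and $D_j$. Let $n_j=\max F_j$ and $I_j=(n_{j-1},n_j]$, and define
\[
T_j=D_j\oplus\diag(\lambda_n:n\in I_j\setminus F_j).
\]
The spectral idempotents $e_n$ of $T_j$ have rank one and norm at most $M_n$.

Let $p$ be a matrix of polynomials in one variable without constant term. Since $\lambda_n\to0$, $\|D_j-N_j\oplus0\|\to0$ and $Q_j'\to Q$, we have
\[
\|p(T_j)\|=\|p(N_j)\|+o(1)=\|p(Q)P_{H_j}\|+o(1).
\]
This tends to $\|p(Q)\|$, because $P_{H_j}\to1$ strongly. So Lemma \ref{assemble} applies with $\pi_j(p)=p(T_j)$. Let $A$ be the resulting algebra, and put $T=\bigoplus_j T_j$.

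By part (1) of that lemma, the spectrum of $T$ in the unitization of $A$ is $\{\lambda_n\}\cup\{0\}$. Each $\lambda_n$ is an eigenvalue, so this is also $\Sp(T)$. The spectral idempotent of $T$ at $\lambda_n$ lies in $\oa(T)$ and has the same Gelfand transform as $e_n$, so it equals $e_n$. Hence $A=\oa(T)$. The remaining assertions are parts (2)--(4) of the lemma.
\end{proof}

\section{A compact algebra with a cai}\label{scpt}

In this section $Q$, $H$, $\lambda$ and $M$ are as in Theorem \ref{cpt}, and $R=\oa(Q)$. Extending $Q$ by small blocks so as to make the eigenvectors complete is the idea of Nikolski's theorem \cite{Nik}. What we need in addition is control of the whole unit ball of the algebra. This is property (d) below, which we obtain from Rota's renorming \cite{Rota}.

\begin{lemma}\label{block}
Let $y\in H$, $\eta>0$ and $n_0\ge0$. There are an integer $n_1>n_0$, a Hilbert space $L$ of dimension $n_1-n_0$, an operator $D$ on $L$ with eigenvalues $\lambda_n$ and spectral idempotents $E_n$ $(n_0<n\le n_1)$, and an operator $X:L\to H$, such that:
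\begin{enumerate}
\item[(a)] $\|D\|\le\eta+\max_{n>n_0}|\lambda_n|$ and $\|XD-QX\|<\eta$;
\item[(b)] $Qy=Xv$ for some $v\in L$ with $\|v\|<\eta$;
\item[(c)] $\|E_n\|^2+\|XE_n\|^2\le M_n^2$;
\item[(d)] for every $a\in\Ball(R)$ there is $f\in\lin\{E_n\}$ with $\|f\|\le1$ and $\|Xf-aX\|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H'$ be $H$ with the equivalent Hilbert space norm
\[
|x|^2=\tau^2\sum_{i=0}^\infty(2/\eta)^{2i}\|Q^ix\|^2,
\]
where $\tau>0$ is so small that $|y|<\eta$. Write $W$ for $Q$ regarded as an operator on $H'$, and $\iota:H'\to H$ for the identity map. Then
\[
\|W\|\le\eta/2,\qquad \|\iota\|\le1/\tau,\qquad \|p(W)\|\le\|p(Q)\|\quad\text{for every polynomial }p.
\]
Since $R$ is compact, there are polynomials $p_1,\dots,p_r$ without constant term, with $\|p_i(Q)\|<1$, such that each $a\in\Ball(R)$ satisfies
\begin{equation}\label{net}
\|(a-p_i(Q))Q\|<\tau\eta/2\quad\text{for some }i.
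\end{equation}

Apply Corollary \ref{approx} to $W$, to a subspace containing $y$, and to a small tolerance $\gamma>0$. This gives $F$ and an operator $D=\sum_{n\in F}\lambda_nu_nv_n^*$ on $H_0\oplus K$, where $y\in H_0\subset H'$. Let $Y:H_0\oplus K\to H'$ be the projection onto $H_0$ followed by the inclusion, and put $X=Q\iota Y$. Then $\|YD-WY\|<2\gamma$ and $\|D\|\le\eta/2+2\gamma$. For each fixed polynomial $p$ without constant term it follows that
\[
\|p(D)\|\le\|p(Q)\|+O(\gamma),\qquad \|Xp(D)-p(Q)X\|=O(\gamma),
\]
with constants independent of $\gamma$. So (a) holds when $\gamma$ is small, and (b) holds with $v=y\oplus0$.

With $C=\|Q\|^2/\tau^2$, the inequalities \eqref{vectors} give
\[
\|E_n\|^2+\|XE_n\|^2=(\|u_n\|^2+\|Xu_n\|^2)\|v_n\|^2\le\big(1+(2+C)\gamma d_n\big)(1+2\gamma d_n).
\]
This yields (c) when $\gamma$ is small. For (d), take $i$ as in \eqref{net} and put $f=p_i(D)$. When $\gamma$ is small we have $\|f\|\le1$ and
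\[
\|Xf-aX\|\le O(\gamma)+\|(p_i(Q)-a)Q\|\,\|\iota\|<\eta,
\]
simultaneously for all $a\in\Ball(R)$.

Finally, put $n_1=\max F$, and add to $D$ the direct summand $\diag(\lambda_n)$, over those $n\in(n_0,n_1]$ which are not in $F$. Extend $X$ and $f$ by zero on this summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
Let $(y_j)$ be dense in $H$, and put $\eta_j=2^{-j}\eps$. Apply Lemma \ref{block} successively to $y_j$ and $\eta_j$. We obtain consecutive intervals $I_j$ which partition $\bN$, together with $L_j$, $D_j$, $X_j$, and idempotents $E_n$ for $n\in I_j$. Put
\[
L=\bigoplus_jL_j,\qquad D=\bigoplus_jD_j,\qquad B|_{L_j}=B_j=X_jD_j-QX_j.
\]
Since $\|D_j\|\to0$ and $\sum_j\|B_j\|\le\eps$, the operators $D$ and $B$ are compact. Define $T$ as in the statement.

\smallskip
\emph{The spectrum and the idempotents.} The subspace $H\oplus L_j$ is invariant, and on it
\[
T=\begin{pmatrix}1&X_j\\0&1\end{pmatrix}\begin{pmatrix}Q&0\\0&D_j\end{pmatrix}\begin{pmatrix}1&-X_j\\0&1\end{pmatrix}.
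\]
So each $\lambda_n$ is an eigenvalue. Since $\Sp(T)\subset\Sp(Q)\cup\Sp(D)$, we get $\Sp(T)=\{\lambda_n\}\cup\{0\}$. Moreover, every $x\in A$ has the form
\begin{equation}\label{form}
x=\begin{pmatrix}a&b\\0&f\end{pmatrix},\qquad f=\bigoplus_jf_j,\qquad b|_{L_j}=X_jf_j-aX_j,
\end{equation}
with $a\in R$ and $f_j\in\lin\{E_n:n\in I_j\}$. Indeed this is true for polynomials in $T$, and it persists under limits. Clearly
\begin{equation}\label{norm}
\|x\|\le\max(\|a\|,\|f\|)+\|b\|,\qquad \|b\|\le\sum_j\|X_jf_j-aX_j\|.
\end{equation}
For $n\in I_j$, the spectral idempotent $e_n$ is the element with $a=0$, $f_j=E_n$, and all other blocks of $f$ zero. Hence $\|e_n\|\le M_n$, by (c). It also follows that we may alter finitely many of the $f_j$ in \eqref{form} at will, without leaving the coset $x+J$.

\smallskip
\emph{Semisimplicity.} The eigenvectors for the $\lambda_n$ with $n\in I_j$ span the graph $\{X_jv\oplus v:v\in L_j\}$. By (b), this graph contains a vector within $\eta_j$ of $Qy_j\oplus0$. So the closed span of all the eigenvectors contains the closure of $QH$, which is $H$. It therefore contains each $L_j$ too, and is the whole space. An element of $A$ annihilated by all the $\chi_n$ kills every eigenvector, and so is zero. Thus $T$ is a $(\lambda,M)$-operator.

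\smallskip
\emph{The quotient.} Let $p$ be a polynomial without constant term, with $\|p(Q)\|\le1$. The element $p(T)$ has $a=p(Q)$ and $f_j=p(D_j)$. Here $\|p(D_j)\|\to0$, and $\|X_jp(D_j)-p(Q)X_j\|\le C_p\|B_j\|$ for a constant $C_p$. Given $\gamma>0$, choose $m'$ so large that
\begin{equation}\label{tail}
\|p(D_j)\|\le1\quad(j>m'),\qquad \sum_{j>m'}\|X_jp(D_j)-p(Q)X_j\|<\gamma.
\end{equation}
For $j\le m'$, replace $f_j$ by the element which (d) provides for $a=p(Q)$. By \eqref{norm}, the result has norm at most $1+\eps+\gamma$. Hence, by scaling,
\[
\|p(T)+J\|\le(1+\eps)\|p(Q)\|
\]
for all $p$ without constant term. The map $x\mapsto a$ is a contractive homomorphism $A\to R$ which kills $J$ and has dense range. So it induces an isomorphism $A/J\to R$ with the asserted bounds.

\smallskip
\emph{The cai.} Since $Q$ has dense range, any cai of $R$ converges strongly to $1$. Given $m$, we can therefore choose $a=p(Q)\in\Ball(R)$ with
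\[
\|(1-a)Q\|+\|(1-a)B\|+\sum_{j\le m}\|(1-a)X_j\|<1/m.
\]
Take $m'>m$ satisfying \eqref{tail} with $\gamma=1/m$. Let $x_m\in p(T)+J$ be the element with $f_j=1$ for $j\le m$, with $f_j$ given by (d) for $m<j\le m'$, and with $f_j=p(D_j)$ for $j>m'$. Then $\|f\|\le1$ and $\|b\|\le2/m+2^{-m}\eps$, so $\limsup\|x_m\|\le1$. Also
\[
(x_m-1)T=\begin{pmatrix}(a-1)Q&(a-1)B+bD\\0&(f-1)D\end{pmatrix},
\]
and $\|(f-1)D\|\le2\sup_{j>m}\|D_j\|$. Thus $x_mT\to T$, and the elements $x_m/\max(1,\|x_m\|)$ form a cai for $A$.

\smallskip
\emph{Compactness.} For $x$ as in \eqref{form}, the nonzero entries of $xT$ are $aQ$, $aB+bD$ and $fD$. The map $a\mapsto aQ$ is compact on $R$. Hence so is $a\mapsto aC$, for every compact operator $C$ with values in $H$, because $C$ is a norm limit of operators $QC'$. This disposes of $aQ$ and $aB$.

In $bD$ and $fD$, replace $D$ by $D_1\oplus\dots\oplus D_m\oplus0$. This changes the corresponding maps on $A$ by at most $\sup_{j>m}\|D_j\|$ in norm. The new maps are built from the finitely many compact maps $x\mapsto f_j$ and $x\mapsto aX_j$, for $j\le m$. So multiplication by $T$ is compact on $A$. The elements with this property form a closed ideal, and hence $A$ is compact.
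\end{proof}

\section{The main theorem and some additional results}\label{sadd}

\begin{proof}[Proof of Theorem \ref{main}]
Each of (iii) and (iv) implies (ii), and (ii) implies (i) by Proposition \ref{pos}. Assume (i).

Let $V$ be the Volterra operator on $L^2[0,1]$. It is compact and quasinilpotent, it has dense range, and $\operatorname{Re}V\ge0$. For $t>0$, the elements $V(V+t)^{-1}$ of $\oa(V)$ are therefore contractions, and
\[
\|V-V^2(V+t)^{-1}\|=t\|V(V+t)^{-1}\|\le t.
\]
So $\oa(V)$ has a cai. Multiplication by $V^2$ on $\oa(V)$ is the compact map $a\mapsto VaV$. The last display then shows that multiplication by $V$ is compact, so $\oa(V)$ is compact. Theorem \ref{cpt} with $Q=V$ now gives (iv).

Theorem \ref{quot} with $Q=V$ gives an algebra $A\ne J$ in which $A$ and $J$ each have a cai, the cai $(P_m)$ of $J$ converging strongly to $1$. If multiplication by $T$ were weakly compact, then $(TP_m)$ would have a weak cluster point in $J$. This could only be $T$, contradicting $A\ne J$. So (iii) holds.
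\end{proof}

In the example for (iii), $A$ lies in the strong closure of $J$. As in \cite[Section 6]{BR}, passing to the universal representation of $C^*(A)$ gives an example in which it does not. So all of \cite[Theorem 1.1]{BR} is recovered.

\begin{corollary}\label{cases}
\begin{enumerate}
\item For every $\lambda$, the conditions of Theorem \ref{main} hold for some $M$.
\item For $\lambda_n=2^{-n}$, they hold if and only if $\limsup M_n^{1/n}=\infty$.
\item For a given $M$, they hold for some $\lambda$ if and only if $\sum_n d_n=\infty$.
\item For $k\ge1$, there is a $(\lambda,M)$-operator with $T^k\notin J$ if and only if $\sigma_k=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $d_n=|\lambda_n|^{-n}$, and for (2) use the root test. In (3) necessity is clear. For sufficiency, partition $\bN$ into intervals $I_j$ with $\sum_{n\in I_j}d_n\ge j^j$, and choose distinct $\lambda_n\in(\frac1{j+1},\frac1j)$ for $n\in I_j$. For (4), use Proposition \ref{pos}, and Theorem \ref{quot} with $Q$ a nilpotent Jordan block of size $k+1$.
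\end{proof}

The cai also lets us add positivity to Hamburger's phenomenon.

\begin{corollary}
There is an injective compact operator $x$ with $\|1-2x\|\le1$, whose eigenvectors are complete, and whose restriction to some nonzero invariant subspace is quasinilpotent. In particular, spectral synthesis can fail for a compact dissipative operator with complete eigenvectors.
\end{corollary}

\begin{proof}
Take $A$ from Theorem \ref{cpt}, with $Q=V$. Read \cite{Read} proved that every operator algebra with a cai has a cai whose terms satisfy $\|1-2u\|\le1$, or equivalently $u^*u\le\operatorname{Re}u$. As $A$ is separable, we may take this cai to be a sequence $(u_m)$. It converges strongly to $1$, since the eigenvectors of $T$ for the $\lambda_n$ are complete.

Put $x=\sum_{m\ge1}2^{-m}u_m$. Then $x$ is compact and $\|1-2x\|\le1$. If $x\xi=0$, then $\sum_m2^{-m}\|u_m\xi\|^2\le\operatorname{Re}\langle x\xi,\xi\rangle=0$, so $\xi=0$. Every eigenvector of $T$ is one of $x$, and $x|_H\in\oa(V)$ is quasinilpotent. Finally, $ix$ is dissipative.
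\end{proof}

Next we drop the requirement of a single generator. The use of an orthogonal matrix to even out norms, in the second step below, is a device familiar from the work of Ovsepian and Pe{\l}czy\'nski \cite{OP}.

\begin{theorem}\label{many}
Consider the operator algebras $A$ which are natural Banach sequence algebras on $\bN$ with $\|e_n\|\le M_n$. If $\sum_n d_n<\infty$, then every such $A$ equals $c_0$, with an equivalent norm. If $\sum_n d_n=\infty$, then every separable commutative radical operator algebra $R$ is completely isometrically isomorphic to $A/J$ for some such $A$. Moreover $A$ may be taken separable, with $J$ having a cai, and with $A$ having a cai if $R$ has one.
\end{theorem}

\begin{proof}
If $\sum_n d_n<\infty$, Lemma \ref{est} shows that the norm on $\lin\{e_n\}$ is equivalent to the supremum norm. Hence $c_0=J\subset A\subset c_0$. Suppose now that $\sum_n d_n=\infty$. Let $Q=(Q_l)$ be a sequence generating $R$, acting on a Hilbert space $H$ with orthonormal basis $(h_i)_{i\in\bN}$. We construct the data required in Lemma \ref{assemble}.

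\smallskip
\emph{Step 1: diagonalizable representations.} Fix $j$. Let $\Omega_j$ be the open polydisc of radius $1/j$ about $0$ in $\bC^j$, and let $\cH=H^2(\Omega_j;\bC^j)$, with normalized measure. For $f=(f_1,\dots,f_j)\in\cH$ put
\[
\Phi f=\sum_{i\le j}f_i(Q_1,\dots,Q_j)h_i.
\]
This map is bounded, since $\sum_mj^m\|Q_l^m\|<\infty$ for each $l$. Give $\cH$ the equivalent norm $(\|\Phi f\|^2+j^{-1}\|f\|^2)^{1/2}$. Let $\cP$ act on $\cH$ by multiplication, with $z_l$ acting as zero for $l>j$, and call this representation $\rho_j$. For a matrix $p$ over $\cP$ involving only $z_1,\dots,z_j$,
\[
(1+1/j)^{-1/2}\|p(Q)P_{\lin\{h_1,\dots,h_j\}}\|\le\|\rho_j(p)\|\le\max\Big(\|p(Q)\|,\sup_{\Omega_j}\|p\|\Big).
\]
The lower bound comes from testing on constant functions. So $\|\rho_j(p)\|\to\|p(Q)\|$.

For a finite set $S\subset\Omega_j$, the functions vanishing on $S$ form an invariant subspace. The compression of $\rho_j$ to its orthogonal complement is a finite dimensional representation. It is diagonalizable, with the evaluations at points of $S$ as eigenvalues. As $S$ increases to a dense subset of $\Omega_j$, the norm of the compression of $\rho_j(p)$ increases to $\|\rho_j(p)\|$.

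Enumerate the matrices $p$ with coefficients in $\mathbb Q+i\mathbb Q$. Choose $S\ne\emptyset$ so that these two norms differ by less than $1/j$ for the first $j$ of them. The resulting compressions $\pi_j'$ satisfy \eqref{limit} for all such $p$. They then satisfy it for every $p$, since $\sup_j\|\pi_j'(z_l)\|<\infty$ for each $l$.

\smallskip
\emph{Step 2: reducing the norms of the idempotents.} We have $\pi_j'(p)=\sum_ip(\omega_i)x_iy_i^*$, with $\omega_i\in\Omega_j$ and with $(x_i),(y_i)$ biorthogonal bases, scaled so that $\|x_i\|=\|y_i\|$. Treat the pairs $(j,i)$ in order. For each, take an interval $F$, starting at the first unused integer, so long that $s=\sum_{n\in F}d_n\ge\|x_i\|^2$.

Choose a real orthogonal matrix of size $|F|$ whose columns are $(d_n/s)^{1/2}\oplus g_n$ for $n\in F$, where $g_n$ lies in a new space $K_i=\bC^{|F|-1}$. Put
\[
u_n=(d_n/s)^{1/2}x_i\oplus g_n,\qquad v_n=(d_n/s)^{1/2}y_i\oplus g_n.
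\]
These vectors are biorthogonal, $\sum_{n\in F}u_nv_n^*=x_iy_i^*\oplus1_{K_i}$, and
\[
\|u_n\|^2=\|v_n\|^2=1+d_n(\|x_i\|^2-1)/s\le M_n.
\]
Set $e_n=u_nv_n^*$ and $\pi_j(p)=\pi_j'(p)\oplus\bigoplus_ip(\omega_i)1_{K_i}$. Since $\sup_{\Omega_j}\|p\|\to0$, condition \eqref{limit} still holds, and Lemma \ref{assemble} finishes the proof.
\end{proof}

\section{Approximation of a Jordan block}\label{sjordan}

We now prove Lemma \ref{key}. Its conclusion, taken for all $\eps$ and $n_0$, passes to direct sums of matrices $N$, since the sets $F$ can be chosen disjoint. It also passes from $N$ to $GNG^{-1}$. To see this, replace $u_n$ by $(G\oplus1)u_n$ and $v_n$ by $((G^*)^{-1}\oplus1)v_n$, which only multiplies $\eps$ by a constant.

So, decreasing $k$ if necessary, we may assume that $N$ is the Jordan block on $H_0=\bC^{k+1}$. Its entries, for $0\le i,l\le k$, are $N_{il}=1$ if $l=i+1$, and $0$ otherwise. Put
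\[
s=\lfloor(k+1)/2\rfloor,\qquad t=k+1-s,
\]
so that $2s\ge k$ and $2t\ge k+1$. Fix $\eta\in(0,1)$. The divergence of $\sigma_k$ enters through a moment problem.

\begin{lemma}\label{moments}
There are a finite set $F$ of integers greater than $n_0$, and scalars $z_n,w_n$ $(n\in F)$, such that $|\lambda_n|<\eta$ and $|z_n|^2,|w_n|^2\le\eta d_n$ for $n\in F$,
\begin{equation}\label{small}
\sum_{n\in F}|z_n|^2|\lambda_n|^{k+1}<\eta,\qquad \sum_{n\in F}|w_n|^2|\lambda_n|^k<\eta,
\end{equation}
and, for $0\le l\le2k+1$,
\begin{equation}\label{mom}
\sum_{n\in F}z_nw_n\lambda_n^l=\begin{cases}1&\text{if }l=k,\\0&\text{if }l\ne k.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take $j_0\ge1$ with $\sum_{j\ge j_0}(2^{-j}+j^{-2})<\eta$. Since $\sigma_k=\infty$, there are disjoint finite sets $G_j$ $(j\ge j_0)$ of integers greater than $n_0$, and numbers $\alpha_n\ge0$, such that
\[
|\lambda_n|\le2^{-j}\ \text{ and }\ \alpha_n^2\le\eta d_n\quad(n\in G_j),\qquad \sum_{n\in G_j}\alpha_n^2|\lambda_n|^k=1.
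\]
Put $\beta_n=\alpha_n/j$ for $n\in G_j$. Summing over $\bigcup_jG_j$, we have
\[
\sum\alpha_n^2|\lambda_n|^{k+1}<\eta,\qquad \sum\beta_n^2|\lambda_n|^k<\eta,\qquad \sum\alpha_n\beta_n|\lambda_n|^k=\infty.
\]

Consider the vectors $(\sum_n c_n\lambda_n^l)_{l=0}^{2k+1}$, where $(c_n)$ is finitely supported in $\bigcup_jG_j$ and $|c_n|\le\alpha_n\beta_n$. They form a convex subset of $\bC^{2k+2}$. Suppose that it omits the vector on the right of \eqref{mom}. By separation in finite dimensions, there is then a nonzero polynomial $r(z)=\sum_{l=0}^{2k+1}r_lz^l$ with
\[
\sum\alpha_n\beta_n|r(\lambda_n)|\le|r_k|.
\]
If $r_k\ne0$, then $r$ vanishes at $0$ to order at most $k$, and the left side is infinite. If $r_k=0$, then $r$ has infinitely many zeros. Both cases are impossible, so a suitable $(c_n)$ exists. Let $F$ be its support, and put $z_n=\alpha_n$ and $w_n=c_n/\alpha_n$.
\end{proof}

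\begin{proof}[Proof of Lemma \ref{key}]
We work in $\bC^F$, with standard basis $(\xi_n)$. Put $\Delta=\diag(\lambda_n)$, so that $\|\Delta\|<\eta$. For $i\ge0$ define a column and a row by
\[
a_i=(z_n\lambda_n^i)_{n\in F},\qquad b_i=(w_n\lambda_n^i)_{n\in F}.
\]
Then $\Delta a_i=a_{i+1}$ and $b_i\Delta=b_{i+1}$. By \eqref{mom}, $b_ia_l=1$ if $i+l=k$, and $b_ia_l=0$ for the other values of $i+l\le2k+1$. By \eqref{small},
\begin{equation}\label{smallab}
\|a_i\|^2<\eta\quad(i\ge t),\qquad \|b_i\|^2<\eta\quad(i\ge s).
\end{equation}
Let $\mathbf a:H_0\to\bC^F$ have columns $a_k,\dots,a_0$, and let $\mathbf b:\bC^F\to H_0$ have rows $b_0,\dots,b_k$. Then $\mathbf{ba}=1$ and $\mathbf b\Delta\mathbf a=N$. Hence
\[
P=\mathbf{ab}=\sum_{i=0}^ka_{k-i}b_i
\]
is an idempotent, with $(1-P)a_i=0$ and $b_i(1-P)=0$ for $i\le k$. We also have $Pa_{k+1}=0$ and $b_{k+1}P=0$.

\smallskip
\emph{The bases.} The subspaces $\lin\{a_i:i<t\}$ and $\lin\{b_i^*:i<s\}$ have dimensions $t$ and $s$. They are orthogonal, because $(s-1)+(t-1)<k$. Let $K$ be the orthogonal complement of their sum, and let $\Pi$ be the orthogonal projection onto $K$. Then $\dim(H_0\oplus K)=|F|$. The first subspace lies in the range of $P$ and the second in the range of $P^*$, so
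\[
(1-P)\Pi(1-P)=1-P.
\]
Consequently the operator
\[
U=\begin{pmatrix}\mathbf b\\ \Pi(1-P)\end{pmatrix}:\bC^F\to H_0\oplus K
\]
is invertible, with $U^{-1}=\begin{pmatrix}\mathbf a&(1-P)\Pi\end{pmatrix}$. Put $u_n=U\xi_n$ and $v_n=(U^{-1})^*\xi_n$. These are biorthogonal bases, and $D=U\Delta U^{-1}$.

\smallskip
\emph{The four blocks of $D$.} The upper left block is $\mathbf b\Delta\mathbf a=N$. The upper right block $\mathbf b\Delta(1-P)\Pi$ has all rows zero except the last, which is $b_{k+1}\Pi$. The lower left block $\Pi(1-P)\Delta\mathbf a$ has all columns zero except the first, which is $\Pi a_{k+1}$. These two blocks have norm less than $\sqrt\eta$, by \eqref{smallab}.

For the last block, note that $\Delta P$, $P\Delta$ and $P\Delta P$ are the sums of $a_{k+1-i}b_i$ over $0\le i\le k$, over $1\le i\le k+1$, and over $1\le i\le k$, respectively. Thus
\[
(1-P)\Delta(1-P)=\Delta-\sum_{i=0}^{k+1}a_{k+1-i}b_i.
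\]
Now $b_i\Pi=0$ for $i<s$, and $\Pi a_{k+1-i}=0$ for $i>s$. So the lower right block is $\Pi(\Delta-a_tb_s)\Pi$, which has norm less than $2\eta$. Altogether
\[
\|D-N\oplus0\|<3\sqrt\eta.
\]

\smallskip
\emph{The norms of the vectors.} The $H_0$-components of $u_n$ and $v_n$ are $\mathbf b\xi_n$ and $\mathbf a^*\xi_n$. Each has squared norm at most $(k+1)\eta d_n$.

Since $\Pi a_{k-i}=0$ for $s\le i\le k$, the $K$-component of $u_n$ is $\Pi(\xi_n-g)$, where
\[
g=\sum_{i<s}w_n\lambda_n^ia_{k-i}.
\]
In this sum $k-i\ge t$, so $\|g\|\le s|w_n|$ by \eqref{smallab}. Also $|\langle g,\xi_n\rangle|\le s|z_nw_n|$. Hence
\[
\|P_Ku_n\|^2\le\|\xi_n-g\|^2\le1+(2s+s^2)\eta d_n.
\]
Likewise, the adjoint of the $K$-component of $v_n$ is the row
\[
\Big(\xi_n^*-\sum_{i=s}^kz_n\lambda_n^{k-i}b_i\Big)\Pi.
\]
This sum has $t$ terms, and the same estimate gives $\|P_Kv_n\|^2\le1+(2t+t^2)\eta d_n$. It remains only to choose $\eta$ with $(k+3)^2\sqrt\eta<\eps$.
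\end{proof}

\section{Conclusions}

With Lemma \ref{key} established, the proofs of Theorems \ref{main}, \ref{quot} and \ref{cpt} are complete. The conditions in Theorems \ref{main} and \ref{quot} are necessary and sufficient, and Theorem \ref{many} gives the corresponding dichotomy without a single generator. Theorem \ref{cpt} is less precise in one respect: it identifies the quotient only up to a Banach algebra isomorphism of distortion $1+\eps$. We do not know whether that isomorphism can always be made isometric, or completely isometric, while $A$ remains compact.

\begin{thebibliography}{99}

\bibitem{AV} C. Apostol and D. Voiculescu, \emph{On a problem of Halmos}, Rev. Roumaine Math. Pures Appl. \textbf{19} (1974), 283--284.

\bibitem{BBBY} A. Baranov, Yu. Belov, A. Borichev and D. Yakubovich, \emph{Recent developments in spectral synthesis for exponential systems and for non-self-adjoint operators}, arXiv:1212.6014.

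\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules---an operator space approach}, Oxford Univ. Press, Oxford, 2004.

\bibitem{BR} D. P. Blecher and C. J. Read, \emph{Operator algebras with contractive approximate identities: A large operator algebra in $c_0$}, arXiv:1309.2023.

\bibitem{BRW} D. P. Blecher and C. J. Read, \emph{Operator algebras with contractive approximate identities: Weak compactness and the spectrum}, J. Funct. Anal. \textbf{267} (2014), 1837--1850.

\bibitem{DU} H. G. Dales and A. \"Ulger, \emph{Approximate identities in Banach function algebras}, Studia Math. \textbf{226} (2015), 155--187.

\bibitem{DNS} L. N. Dovbysh, N. K. Nikolski and V. N. Sudakov, \emph{How good can a nonhereditary family be?}, Zap. Nauchn. Sem. LOMI \textbf{73} (1977), 52--69.

\bibitem{Ham} H. Hamburger, \emph{\"Uber die Zerlegung des Hilbertschen Raumes durch vollstetige lineare Transformationen}, Math. Nachr. \textbf{4} (1951), 56--69.

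\bibitem{Nik} N. K. Nikolski, \emph{Complete extensions of Volterra operators}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 1349--1355.

\bibitem{OP} R. I. Ovsepian and A. Pe{\l}czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. \textbf{54} (1975), 149--159.

\bibitem{Read} C. J. Read, \emph{On the quest for positivity in operator algebras}, J. Math. Anal. Appl. \textbf{381} (2011), 202--214.

\bibitem{Rota} G.-C. Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

\end{thebibliography}

\end{document}
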